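# Exact tests for the rate of escape of random walks, Lévy processes and Sato processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of escape problem asks whether $|S_t|\le\beta(t)$ infinitely often. We give an exact integral test for every increasing random walk and every subordinator when $\beta(t)/t$ is nondecreasing. We give an exact test in terms of the characteristic exponent for every symmetric random walk or Lévy process in $\mathbb R^d$ when $\beta$ is nondecreasing. No moment, scaling or stochastic compactness condition is imposed. For arbitrary random walks and Lévy processes we prove a Wiener test for arbitrary moving targets, and we compute $\liminf|S_t|/\beta(t)$ for every nondecreasing doubling $\beta$. Finally, we determine the rate of escape of every selfsimilar additive process and obtain a necessary and sufficient condition for its recurrence.

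## 1. Introduction

### Previous results

Pruitt [19] states the rate of escape problem as follows: given a random walk $S_n$ and a sequence $\beta_n$, decide whether $P(|S_n|\le\beta_n\text{ i.o.})$ is 0 or 1.

*Increasing processes.* Breiman [3] found the exact test for stable subordinators. Fristedt and Pruitt [8] proved a general law of the iterated logarithm. Zhang [26] determined $\liminf S_n/\beta_n$ up to a constant factor when $\beta_n/n$ is nondecreasing and $\beta_{2n}=O(\beta_n)$. Pruitt [19] obtained an exact test under Feller's stochastic compactness condition.

*Processes in $\mathbb R^d$.* Exact tests are due to Dvoretzky and Erdős [5] for simple random walk and Brownian motion, and to Takeuchi and Taylor for stable processes (see [21]). Griffin [9] treated a class of walks containing the domains of attraction of stable laws with positive density at the origin. For arbitrary step laws, Kesten gave series criteria for the limit points of $S_n/n^\alpha$ on the line [12]. He also showed that no genuinely $d$-dimensional walk, $d\ge3$, escapes more slowly than simple random walk [13]. For general targets there are Lamperti's Wiener test [16], which needs a regular Green function, and the variational criterion of [1].

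*Selfsimilar additive (Sato) processes.* Watanabe determined the escape rate for increasing processes [22]. In [23] he did so for the discrete-time analogue in $\mathbb R^d$ and for processes in an orthant. Sato and Yamamuro [20] proved that every Sato process is recurrent or transient. Yamamuro [25] proved transience for $d\ge3$ and gave sufficient conditions for $d=1,2$. To my knowledge no necessary and sufficient condition was known.

### Conventions

$S$ is a random walk or a Lévy process in $\mathbb R^d$ with $S_0=0$. For a walk, $S_n=X_1+\dots+X_n$ and $dt$ is counting measure. Limits are taken as $t\to*$. For walks $*=\infty$, and in continuous time $*$ may be either $\infty$ or $0$. The symbol $\int^*$ denotes an integral over a neighbourhood of $*$, and "i.o." means "along some sequence of times tending to $*$". Filtrations have the usual augmentation, and $\mathbb R_+=[0,\infty)$. Put
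$$F_t(r)=P(|S_t|\le r),\qquad Q_t(r)=\sup_xP(|S_t-x|\le r),\qquad G_t(r)=\int_{[0,t)}F_s(r)\,ds .$$

### New results

**Theorem 1 (increasing processes).** *Let $S$ be any random walk in $\mathbb R_+$ or any Lévy process in $\mathbb R_+^d$. Let $\beta(t)/t$ be positive and nondecreasing. Put $A_t=\{S_t\le\beta(t)\}$ for a walk, $A_t=\{|S_t|<\beta(t)\}$ for a Lévy process, and $p_t=P(A_t)$. Then $P(A_t\text{ i.o.})$ is 0 or 1 according as*
$$\int^* p_t\log\frac e{p_t}\,\frac{dt}t$$
*converges or diverges. For walks, the divergence half holds for every sequence $\beta$.*

The test concerns the boundary $\beta$ itself, with no factor $1\pm\varepsilon$. For an $\alpha$-stable subordinator, $p_t\asymp\lambda^{-1/2}e^{-\lambda}$ when $\lambda=c_\alpha(t^{-1/\alpha}\beta(t))^{-\alpha/(1-\alpha)}\ge1$. This gives Breiman's integral $\int^*\lambda^{1/2}e^{-\lambda}dt/t$.

**Theorem 2 (symmetric processes).** *Let $S$ be any symmetric random walk or Lévy process in $\mathbb R^d$. Write $Ee^{iz\cdot S_t}=e^{-t\psi(z)}$, with $z$ near 0 in the case of a walk. Let $\beta$ be positive and nondecreasing, with $\beta(n)\to\infty$ in the case of a walk. Put*
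$$\rho(t)=\frac{\int_{|z|\le1/\beta(t)}e^{-t\psi(z)}\,dz}{\int_{|z|\le1/\beta(t)}\big(t^{-1}+\psi(z)\big)^{-1}dz}.$$
*Then almost surely $\liminf|S_t|/\beta(t)$ is $\infty$ or $0$ according as $\int^*\rho(t)\,dt$ converges or diverges.*

*The same holds with $\rho(n)=F_n(\beta(n))/G_n(\beta(n))$ for any walk, symmetric or not, such that $Q_n(r)\le CF_n(r)$ for all $n$ and all $r\ge r_0$.*

**Theorem 3 (arbitrary processes).** *Let $S$ be any random walk or Lévy process in $\mathbb R^d$.*

*(i) Let $A_j$ be any events determined by $(S_t:2^j\le t<2^{j+1})$. Then, as $2^j\to*$, $P(A_j\text{ i.o.})$ is 0 or 1 according as $\sum_jP(A_j)$ converges or diverges.*

*(ii) If $\beta$ is positive and nondecreasing and $\beta(2t)=O(\beta(t))$, then almost surely*
$$\liminf\frac{|S_t|}{\beta(t)}=\inf\Big\{c>0:\int^*\frac{F_t(c\beta(t))}{G_t(\beta(t))}\,dt=\infty\Big\}.\tag{1.1}$$

Here $\inf\emptyset=\infty$. Part (ii) identifies the constant left undetermined in [23, Theorem 4.2]. Formula (1.1) can fail without the doubling condition (Section 5). When the process and the boundary are both unrestricted, our criterion is therefore (i), whose terms are hitting probabilities rather than marginals.

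A *Sato process* is a stochastically continuous càdlàg process $Y$ with independent increments such that $(Y_{ct})\overset d=(c^HY_t)$ for all $c>0$, where $H>0$. Replacing $t$ by $t^{1/H}$, we take $H=1$. As in [23], we assume that the law $\mu$ of $Y_1$ is *full*, that is, not carried by an affine hyperplane. Put
$$F(r)=P(|Y_1|\le r),\qquad V(r)=\int_1^2P(|Y_t-Y_1|\le r)\,dt .$$

**Theorem 4 (Sato processes).** *Let $\phi>0$ be nonincreasing if $*=\infty$, and nondecreasing if $*=0$. Then almost surely*
$$\liminf\frac{|Y_t|}{t\phi(t)}=\inf\Big\{c>0:\int^*\frac{F(c\phi(t))}{V(\phi(t))}\frac{dt}t=\infty\Big\}.\tag{1.2}$$
*The process is recurrent if and only if $\int_0^1\frac{F(r)}{V(r)}\frac{dr}r=\infty$. In terms of the characteristic function $\hat\mu$, this holds if and only if*
$$\int_0^1\frac{\int_{\mathbb R^d}e^{-r^2|z|^2}\hat\mu(z)\,dz}{\int_1^2\int_{\mathbb R^d}e^{-r^2|z|^2}\,\hat\mu(tz)/\hat\mu(z)\,dz\,dt}\;\frac{dr}r=\infty .\tag{1.3}$$

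### The method

The usual proof of a divergence half estimates the probability of visits at two given times, and this is where regularity of the step law enters. In Theorems 1 and 2 we avoid that estimate.

The conditional probability of a future visit is a bounded supermartingale, so its expected one-step conditional variances sum to at most 1. At time $n$ it is a symmetric function of $X_1,\dots,X_n$. Its one-step variance is therefore $1/n$ times its full Efron–Stein energy. A functional inequality at the single time $n$ then bounds that variance below by the $n$-th term of the test.

## 2. Consequences of exchangeability

**Proof of Theorem 3(i).** We use the maximal correlation bound for partial sums of Dembo, Kagan and Shepp [4], in an elementary special case.

Let $i<j$ and write $P(A_j\mid\mathcal F_{2^j})=f(S_{2^j})$. Split $[0,2^j]$ into $m=2^{j-i-1}$ intervals of length $2^{i+1}$. Condition $f(S_{2^j})-P(A_j)$ on the increment over one of these intervals. The $m$ resulting variables are identically distributed, and they are projections onto mutually orthogonal subspaces of $L^2$. By Bessel's inequality,
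$$\operatorname{Var}P(A_j\mid\mathcal F_{2^{i+1}})\le P(A_j)/m .$$
Since $A_i\in\mathcal F_{2^{i+1}}$, it follows that
$$|\operatorname{Cov}(1_{A_i},1_{A_j})|\le2^{-(j-i-1)/2}\sqrt{P(A_i)P(A_j)} .$$
Hence $\operatorname{Var}\sum1_{A_j}\le8\sum P(A_j)$ over any finite set of indices. Chebyshev's inequality gives the divergence half, and the Borel–Cantelli lemma gives the other. ∎

We will use the following consequence. If a moving target is not almost surely visited i.o., then the probability of a visit in a neighbourhood of $*$ tends to 0 as the neighbourhood shrinks.

For the rest of this section $S$ is a random walk. For bounded Borel $f$ and an independent step $X'$, put
$$D_n(f)=E\operatorname{Var}\big(f(S_n)\mid\mathcal F_{n-1}\big)=\tfrac12E\big(f(S_n)-f(S_{n-1}+X')\big)^2 .$$
Fix $1\le M\le N$ and Borel sets $B_M,\dots,B_N$. Let
$$q=P(S_n\in B_n\text{ for some }n\in[M,N]),$$
$$h_n(x)=P(x+S_m-S_n\in B_m\text{ for some }m\in[n,N]).$$
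Then $h_n=1$ on $B_n$ and $Eh_n(S_n)\le q$.

**Lemma 2.1.** $\sum_{n=M}^ND_n(h_n)\le1$.

*Proof.* Put $K_n=1-h_n(S_n)$ and $K_{M-1}=0$. This is a submartingale with values in $[0,1]$. Thus
$$EK_n^2=D_n(h_n)+E\big(E[K_n\mid\mathcal F_{n-1}]\big)^2\ge D_n(h_n)+EK_{n-1}^2 .$$
Sum over $n$. ∎

**Proposition 2.2.** *If the $B_n$ are nonempty and $q\le1/2$, then*
$$\sum_{n=M}^N\frac{P(S_n\in B_n)}{\sum_{k=0}^{n-1}\sup_xP(x+S_k\in B_n)}\le8 .$$

*Proof.* Fix $n$, and call the numerator $p$ and the denominator $\Gamma$. Let $f=h_n(S_n)$ and $g=1_{B_n}(S_n)$.

We use the Hoeffding decomposition [6]. It writes $f=\sum_{L\subset\{1,\dots,n\}}f_L$, with components in mutually orthogonal subspaces, so that conditioning on $(X_i)_{i\in L'}$ retains exactly the terms with $L\subset L'$. By symmetry, $\sum_L|L|\,Ef_L^2=nD_n(h_n)$.

Put $w_j=\sum_{|L|=j}Eg_L^2$. By symmetry again,
$$\sum_{k=1}^nE\big(E[g\mid\mathcal F_k]\big)^2\ge\sum_{j\ge1}w_j\sum_{k=j}^n\frac{\binom kj}{\binom nj}=\sum_{j\ge1}w_j\frac{n+1}{j+1}\ge\frac n2\sum_{j\ge1}\frac{w_j}j .$$
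The left side is at most $p\Gamma$, because $E[g\mid\mathcal F_k]\le\sup_xP(x+S_{n-k}\in B_n)$.

Since $fg=g$, we have $\operatorname{Cov}(f,g)=p(1-Ef)\ge p/2$. Cauchy–Schwarz now gives
$$\frac{p^2}4\le nD_n(h_n)\sum_{j\ge1}\frac{w_j}j\le2p\,\Gamma D_n(h_n).$$
So $p/\Gamma\le8D_n(h_n)$, and Lemma 2.1 applies. ∎

## 3. Proof of Theorem 1

Write $\Phi(p)=p\log(e/p)$, with $\Phi(0)=0$. This function is continuous and increasing on $[0,1]$. The theorem is immediate for a walk with constant steps, so we exclude that case.

### Divergence

For $W\ge0$ let $\operatorname{Ent}W=EW\log W-EW\log EW$. We use three standard facts [2, Chapter 4].

* For a function of independent variables, $\operatorname{Ent}W\le\sum_iE\operatorname{Ent}_iW$, where $\operatorname{Ent}_i$ acts on the $i$-th variable only.
* $\operatorname{Ent}W\le E[W\log(W/m)-W+m]$ for every constant $m>0$.
* $\operatorname{Ent}W\ge E[W\log T]$ whenever $T\ge0$ and $ET\le1$.

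The next lemma is a random walk version of the logarithmic Sobolev inequality for decreasing Poisson functionals; compare [24, 18].

**Lemma 3.1.** *Let $S$ be a walk in $\mathbb R_+^d$, and let $f:\mathbb R_+^d\to[0,1]$ be Borel and nonincreasing in each coordinate.*

*(a) If $P(X_1=0)\ge1/2$, then $\operatorname{Ent}f(S_n)^2\le8nD_n(f)$.*

*(b) If $d=1$ and $X_1$ is not constant, then $\operatorname{Ent}f(S_n)^2\le Cn\,(D_n(f)+e^{-n/C})$, where $C$ depends only on the step law.*

*Proof.* On $[0,1]$ we have $x^2\log x^2-x^2+1\le2(1-x)^2$. Indeed, the right side minus the left is convex and vanishes at 1 together with its derivative. Apply the first two facts with $m=f(S_n-X_i)^2\ge f(S_n)^2$. (If $m=0$, the conditional entropy is 0.) This gives
$$\operatorname{Ent}f(S_n)^2\le2n\,E\big(f(S_{n-1})-f(S_n)\big)^2.\tag{3.1}$$
In case (a), restricting to $X'=0$ in the definition of $D_n$ shows that the last expectation is at most $4D_n(f)$.

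In case (b) we may assume $n$ large. Choose $0\le a<b$ with $u=P(X_1\ge b)>0$ and $v=P(X_1\le a)>0$. Choose an integer $K\ge1$ with $K(b-a)\ge a$. Pick $K$ distinct indices uniformly from $\{1,\dots,n-1\}$. Resample these steps and $X_n$, and call the new sum $S'$. Resampling one step at a time, the triangle inequality in $L^2$ gives
$$E\big(f(S')-f(S_n)\big)^2\le2(K+1)^2D_n(f).$$

Outside an event of probability at most $Ce^{-n/C}$, at least $un/2$ of $X_1,\dots,X_{n-1}$ are $\ge b$. Given such steps, with probability at least $(u/4)^Kv^{K+1}$ all $K$ chosen steps were $\ge b$ and all $K+1$ new steps are $\le a$. In that case $S'\le S_{n-1}$, so
$$f(S')-f(S_n)\ge f(S_{n-1})-f(S_n)\ge0 .$$
The expectation in (3.1) is therefore at most $CD_n(f)+Ce^{-n/C}$. ∎

Call $B\subset\mathbb R_+^d$ *decreasing* if its indicator is nonincreasing in each coordinate.

**Lemma 3.2.** *In either case of Lemma 3.1, if $B_M,\dots,B_N$ are decreasing and $q\le1/4$, then*
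$$\sum_{n=M}^N\frac{\Phi(P(S_n\in B_n))}n\le C .$$
*In case (a), $C=128$. In case (b), $C$ depends only on the step law.*

*Proof.* The function $f=(2h_n-1)^+$ is nonincreasing and equals 1 on $B_n$. It satisfies $D_n(f)\le4D_n(h_n)$ and $P(f(S_n)>0)\le2q\le1/2$.

Suppose $p=P(S_n\in B_n)>0$. Let $T=1/(2p)$ on $\{S_n\in B_n\}$, let $T=1$ on the rest of $\{f(S_n)>0\}$, and let $T=0$ elsewhere. Then $ET\le1$. Since $p\le1/4$,
$$\operatorname{Ent}f(S_n)^2\ge p\log\frac1{2p}\ge\frac{\Phi(p)}4 .$$
Apply Lemmas 3.1 and 2.1. ∎

Suppose now that $P(A_t\text{ i.o.})<1$. For a walk, Theorem 3(i) gives an $M$ such that $q\le1/4$ for all $N$, with $B_n=[0,\beta(n)]$. Lemma 3.2 shows that the series converges. No property of $\beta$ was used.

For a Lévy process, choose a neighbourhood of $*$ in which $P(\bigcup_tA_t)\le1/8$. Let $[a,b]\subset(0,\infty)$ lie in it. Write $S_t=\gamma t+R_t$, where $\gamma\in\mathbb R_+^d$ and $R_t$ is the sum of the jumps. Let $R^\varepsilon$ retain only the jumps of norm greater than $\varepsilon$. Given $\eta>0$, choose $\varepsilon$ with $P(|R_b-R_b^\varepsilon|\ge\eta)\le1/8$.

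For small $\delta$ the walk $R^\varepsilon_{n\delta}$ falls under case (a). Consider the decreasing sets
$$B_n=\{x\in\mathbb R_+^d:|x+\gamma n\delta|<\beta(n\delta)-\eta\},\qquad a\le n\delta\le b .$$
They have $q\le1/4$, because $|R_t-R_t^\varepsilon|$ is nondecreasing in $t$. As $R^\varepsilon\le R$ coordinatewise, Lemma 3.2 gives
$$\sum_{a\le n\delta\le b}\frac1n\,\Phi\Big(P\big(|S_{n\delta}|<\beta(n\delta)-\eta\big)\Big)\le128 .$$
Let $\delta\to0$, approximating $t$ by $\delta\lceil t/\delta\rceil$, and then let $\eta\to0$. Right continuity of $S$, monotonicity of $\beta$ and Fatou's lemma give $\int_a^b\Phi(p_t)\,dt/t\le128$. Hence the integral converges.

### Convergence

For $\theta,x\in\mathbb R_+^d$ and $g>0$, put
$$\Lambda(\theta)=-\log Ee^{-\theta\cdot S_1},\qquad J(x)=\sup_\theta\big(\Lambda(\theta)-\theta\cdot x\big),\qquad I(g)=\min_{x\in\mathbb R_+^d,\ |x|\le g}J(x).$$
The minimum is attained because $J$ is lower semicontinuous. The function $I$ is nonincreasing.

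For each $\theta$, Markov's inequality bounds $P(|S_t|\le tg)$ by $\exp(-t\min_x(\Lambda(\theta)-\theta\cdot x))$. Here $\Lambda$ is concave and $x$ ranges over a compact convex set. The minimax theorem therefore gives
$$P(|S_t|\le tg)\le e^{-tI(g)}.\tag{3.2}$$

We need a converse when $tI(g)$ is small. One-dimensional estimates of this kind are due to Jain and Pruitt [10]. We give a direct proof.

**Lemma 3.3.** *There is $c\in(0,1/2)$, depending only on the process, such that $tI(g)\le c$ implies $P(|S_t|\le tg)\ge c$.*

*Proof.* First suppose that $EW=1$, $\operatorname{Var}W=v_0>0$ and $EW^4\le K$. Hölder's inequality bounds $E(W-1)^+=\frac12E|W-1|$ from below. The Paley–Zygmund inequality then gives
$$P(W\ge e^{c_1})\ge c_1,\qquad c_1=c_1(v_0,K)\in(0,1/e).\tag{3.3}$$

Let $t>0$ and choose $x$ attaining $I(g)$. Fix a coordinate $i$, and for $\lambda>0$ put
$$W=\exp\big(t\Lambda(\lambda e_i)-\lambda S_t^i\big).$$
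If $tJ(x)\le c_1$, then $W\ge e^{c_1}$ implies $S_t^i\le tx_i$. We now choose $\lambda$ so that (3.3) applies with constants independent of $t$.

*Walks.* Let $U=e^{\Lambda(\lambda)-\lambda X_1}$ and $v(\lambda)=\operatorname{Var}U$. Fix $\lambda_0>0$ with $e^{\Lambda(\lambda_0)}\le2$, and put $v_0=v(\lambda_0)>0$. For $\lambda\le\lambda_0$ we have $|U-1|\le1$, so $EU^4\le1+11v(\lambda)$. By continuity there is $\lambda\in(0,\lambda_0]$ with $(1+v(\lambda))^t=1+v_0$. Then $\operatorname{Var}W=v_0$ and $EW^4\le(1+v_0)^{11}$.

*Lévy processes.* Let $\nu_i$ be the Lévy measure of $S^i$. If $t\nu_i(0,\infty)\le1$, then $S_t^i=\gamma_it$ with probability at least $1/e$. This suffices, because $J(x)<\infty$ forces $\gamma_i\le x_i$. Otherwise choose $\lambda$ with $t\int a^2d\nu_i=1$, where $a(y)=1-e^{-\lambda y}$. Then $EW^2=e$ and
$$\log EW^4=t\int\big((1-a)^4-1+4a\big)\,d\nu_i\le6 .$$

In all cases $P(S_t^i\le tx_i)\ge c_1$. When $d>1$, these are decreasing events of the Poisson process of jumps. Such events are positively correlated by the Harris–FKG inequality [17, Theorem 20.4]. Take $c=c_1^d$. ∎

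Put $g(t)=\beta(t)/t$ and $w(t)=I(g(t))+1/t$. By (3.2), with the convention $\infty\cdot0=0$,
$$w(t)p_t\le\Phi(p_t)/t .\tag{3.4}$$
We claim that whenever $p_s>0$,
$$\int_{[0,s)}w(s+u)\,P\big(|S_u|\le ug(s+u)\big)\,du\ge c^2.\tag{3.5}$$

Let $K$ be the infimum of the times $u<s$ with $uI(g(s+u))>c$, and let $K=s$ if there are none. Then $K>0$, since $I(g(s))<\infty$ by (3.2). For $u<K$ the probability in (3.5) is at least $c$. If $K=s$, use $w(s+u)\ge1/(2s)$. If $K<s$, monotonicity of $I\circ g$ gives $w(s+u)\ge c/K$ for all $u<K$. Either way (3.5) follows.

If $A_s$ occurs and $|S_{s+u}-S_s|\le ug(s+u)$, then $A_{s+u}$ occurs. Take a finite set of times in $[a,b)$, and apply the Markov property at the first of them for which $A_s$ occurs. By (3.5) and (3.4),
$$c^2\,P\Big(\bigcup_sA_s\Big)\le E\int_a^{2b}w(t)1_{A_t}\,dt\le\int_a^{2b}\Phi(p_t)\frac{dt}t .$$
The bound extends to the union over all $s\in[a,b)$. In continuous time this uses right continuity, the strict inequality in $A_s$, and monotonicity of $\beta$. If the integral converges, it follows that $P(A_t\text{ i.o.})=0$. ∎

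## 4. Proof of Theorem 2

The concentration function $Q_t(r)$ is nonincreasing in $t$. By covering, $Q_t(2r)\le C_dQ_t(r)$.

The following bound complements Proposition 2.2. It holds however irregularly the boundary grows.

**Proposition 4.1.** *Let $S$ be any walk, and let $\beta_n>0$ be nondecreasing. Put $\rho_n=Q_n(\beta_n)/G_n(\beta_n)$. Then*
$$P(|S_n|\le\beta_n\text{ for some }n\in[M,N])\le C_d\sum_{m=M}^N\rho_m+C_d\sqrt{N\rho_{2N}} .$$

*Proof.* **A random grid.** Let $\ell_m$ be the integer power of 2 in $[\beta_m,2\beta_m)$. Let $\zeta$ be uniform on $[0,\ell_{2N})^d$ and independent of the walk. For $m\le2N$, let $\Delta_m(x)$ be the cube of the form $\zeta+\ell_m(k+[0,1)^d)$, $k\in\mathbb Z^d$, that contains $x$. These cubes increase with $m$. Put $\kappa=1+2\sqrt d$ and
$$E_m=\{|S_m|\le\kappa\beta_m,\ \ S_{m+k}\notin\Delta_m(S_m)\text{ for }1\le k\le m\}.$$

Fix $m$, and write $\ell=\ell_m$ and $\Delta=[0,\ell)^d$. Let $e(x)=P(x+S_k\notin\Delta\text{ for }1\le k\le m)$. The position of $S_m$ within its cube is uniform and independent of the walk. Hence
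$$P(E_m)=F_m(\kappa\beta_m)\,\ell^{-d}\int_\Delta e(x)\,dx .$$

At most one time $j<m$ is a visit to $\Delta$ followed by $m$ steps outside $\Delta$. So for every $y$,
$$\sum_{j<m}E\big[(1_\Delta e)(y+S_j)\big]\le1 .$$
Integrate over $y\in[-\ell,2\ell)^d$. This cube contains $x-S_j$ whenever $x\in\Delta$ and $|S_j|\le\beta_m$. We obtain $G_m(\beta_m)\int_\Delta e\le(3\ell)^d$, and therefore $P(E_m)\le C_d\rho_m$.

**Following a visit forward.** Suppose that $|S_n|\le\beta_n$ for some $n\in[M,N]$ and that none of $E_M,\dots,E_N$ occurs. Let $m$ be the largest time in $[n,N]$ with $S_m\in\Delta_m(S_n)$. Then $|S_m|\le\kappa\beta_m$. Since $E_m$ fails, there is $m'\in(m,2m]$ with
$$S_{m'}\in\Delta_m(S_m)=\Delta_m(S_n)\subset\Delta_{m'}(S_n).$$
By maximality, $m'\in(N,2N]$. Also $|S_{m'}|\le\kappa r$, where $r=\beta_{2N}$.

**The remaining event.** Let $p=P(|S_k|\le\kappa r\text{ for some }k\in(N,2N])$. By the strong Markov property, the walk visits $\{|x|\le2\kappa r\}$ during $(2N,4N]$ with probability at least $p^2$. After such a visit, its expected number of visits to $\{|x|\le(2\kappa+1)r\}$ during $(2N,6N)$ is at least $G_{2N}(r)$. Hence
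$$p^2G_{2N}(r)\le4NQ_{2N}((2\kappa+1)r)\le C_dNQ_{2N}(r).\qquad∎$$

### Walks with $Q_n(r)\le CF_n(r)$

Here $\rho_n\asymp F_n(\beta_n)/G_n(\beta_n)$ for large $n$. Replacing $\beta$ by a constant multiple changes $\rho_n$ only by a bounded factor.

If $\sum\rho_n<\infty$, then $\liminf_NN\rho_{2N}=0$. Apply Proposition 4.1 to $c\beta$. Let $N\to\infty$ along a suitable subsequence, and then let $M\to\infty$. This shows that $|S_n|>c\beta_n$ eventually, for every $c$.

If $\sum\rho_n=\infty$, then the series in Proposition 2.2 diverges for the balls of radius $\varepsilon\beta_n$. By that proposition and Theorem 3(i), $|S_n|\le\varepsilon\beta_n$ i.o. almost surely, for every $\varepsilon>0$.

### Symmetric walks and Lévy processes

Put $f(t,r)=r^d\int_{|z|\le1/r}e^{-t\psi(z)}dz$. We claim that, with constants depending only on $d$,
$$F_t(r)\asymp Q_t(r)\asymp f(t,r).\tag{4.1}$$
This holds for all $r>0$ for a Lévy process, and for all $r\ge r_0$ for a walk.

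The bound $Q_t(r)\le C_df(t,r)$ is Esseen's inequality [7].

For the lower bound, let $\chi=1_B*1_B/|B|$, where $B$ is the centred ball of radius $1/2$. Then $\chi\le1_{\{|x|\le1\}}$, $\hat\chi\ge0$, and $\hat\chi\ge c_d$ on the unit ball. If the characteristic function of $S_t$ is nonnegative, Fourier inversion gives
$$F_t(r)\ge E\chi(S_t/r)\ge c_df(t,r).$$
This covers Lévy processes and even times of walks. For odd $n$, use $F_n(r)\ge F_{n-1}(r/2)P(|X_1|\le r/2)$. This proves (4.1).

Integrating (4.1) in time gives
$$G_t(r)\asymp r^d\int_{|z|\le1/r}\big(t^{-1}+\psi(z)\big)^{-1}dz .$$
The theorem for symmetric walks follows from the preceding subsection.

For a Lévy process, apply the two propositions to the walk $S_{n\delta}$ on $a\le n\delta\le b$, with $\delta=b2^{-j}\to0$. The function $f$ is positive and continuous and $\beta$ is monotone, so the Riemann sums obtained from (4.1) converge. Proposition 4.1 and right continuity give, for each $c>0$,
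$$P\big(|S_t|<c\beta(t)\text{ for some }t\in[a,b)\big)\le C_{c,d}\Big(\int_a^b\rho(t)\,dt+\sqrt{b\rho(2b)}\Big).$$

Suppose $\int^*\rho<\infty$. Then $b\rho(2b)\to0$ along a sequence $b\to*$. If $*=\infty$, take this limit first and then let $a\to\infty$. If $*=0$, let $a\to0$ first. In both cases $|S_t|/\beta(t)\to\infty$.

Conversely, suppose $P(|S_t|\le\varepsilon\beta(t)\text{ i.o.})<1$ for some $\varepsilon>0$. Theorem 3(i) and Proposition 2.2 give $\int_a^b\rho\le C_{\varepsilon,d}$ for all $[a,b]$ in a neighbourhood of $*$. So $\int^*\rho<\infty$. ∎

## 5. Proof of Theorem 3(ii)

We estimate hitting probabilities by ratios of occupation times, a classical device; see [14] and [23, Lemma 4.5].

By the strong Markov property, the expected time spent in a closed ball of diameter $r$ during $[u,u+t)$ is at most $G_t(r)$. Covering gives
$$G_{2t}(2r)\le C_dG_t(r).\tag{5.1}$$

Let $T_j=[2^j,2^{j+1})$, and let $A_j$ be the event that $|S_t|\le c\beta(t)$ for some $t\in T_j$. Apply the strong Markov property at the infimum of these times. For every $\varepsilon>0$ this gives
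$$\frac{\int_{T_j}F_t(c\beta(t))\,dt}{G_{2^j}(2c\beta(2^{j+1}))}\le P(A_j)\le\frac{\int_{T_j\cup T_{j+1}}F_t((c+\varepsilon)\beta(t))\,dt}{G_{2^j}(\varepsilon\beta(2^j))}.$$
By (5.1) and the doubling of $\beta$, both denominators are comparable to $G_t(\beta(t))$ for $t\in T_j\cup T_{j+1}$.

Thus $\sum P(A_j)$ diverges if the integral in (1.1) diverges at $c$, and converges if that integral converges at $c+\varepsilon$. Theorem 3(i) completes the proof. ∎

**The constant for stable processes in a half-space.** Let $S$ be a full strictly $\alpha$-stable process in a half-space, with $\alpha<1$. Take $\beta(t)=t^{1/\alpha}(\log\log t)^{(\alpha-1)/\alpha}$. Watanabe [23, Theorem 4.2] showed that $\liminf_{t\to\infty}|S_t|/\beta(t)$ lies in an interval $[C_*,C^*]$. Here $C_*$ is the critical value of $c$ for the series
$$\sum_n(\log n)^{1-\alpha}P\big(|S_1|\le c(\log n)^{(\alpha-1)/\alpha}\big).$$
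Scaling and transience give $G_t(\beta(t))\asymp\beta(t)^\alpha$. Substituting $t=e^u$ in (1.1) shows that the lower limit equals $C_*$.

**The doubling condition cannot be dropped.** Let $a_j=2^{16^j}$ and $P(X_1=-a_j)=4^{-j}/a_j$ for $j\ge1$, with $X_1=1$ otherwise. Then $EX_1>1/2$. Put $m_j=E[X_1\mid X_1>-a_j]$ and $t_j=\lfloor a_j/m_j\rfloor$. Set $\beta(t_j+k)=k$ for $a_j^{2/3}\le k\le a_j^{3/4}$, and keep $\beta$ constant between these stretches. Then $\beta$ is nondecreasing and $\beta(n)=o(n)$, so $|S_n|/\beta(n)\to\infty$.

Take $n=t_j+k$ in the $j$-th stretch. With probability at least $c4^{-j}$, exactly one of the first $n$ steps equals $-a_j$ and all the others are larger. Given this, $S_n$ has mean $m_jk+O(1)$ and standard deviation $O(a_{j-1}a_j^{1/2})=o(k)$. Hence $F_n(2\beta(n))\ge c'4^{-j}$ for large $j$.

By transience, $G_n(r)\le Cr$ for $r\ge1$. So the $j$-th stretch contributes at least $c''4^{-j}\log a_j$ to the series in (1.1) at $c=2$. That series diverges, and (1.1) fails.

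## 6. Proof of Theorem 4

The increments of $Y$ need not be exchangeable. We replace Theorem 3(i) by a smoothing estimate.

By Jeanblanc, Pitman and Yor [11], there is a Lévy process $Z$ such that
$$\xi_s:=Y_1-Y_{e^{-s}}=\int_0^se^{-u}dZ_u,\qquad Y_1=\int_0^\infty e^{-u}dZ_u .$$

**Lemma 6.1.** *There are $C,\gamma>0$ such that, for all $s\ge1$, $y\in\mathbb R^d$ and measurable $f:\mathbb R^d\to[0,1]$,*
$$|Ef(\xi_s+y)-Ef(\xi_s)|\le C(|y|^\gamma+e^{-\gamma s}).$$

*Proof.* We may assume $|y|\le1$. Let $\Sigma$ be the Gaussian covariance of $Z$ and $\nu$ its Lévy measure. Since $\mu$ is full, $\operatorname{ran}\Sigma$ and $\operatorname{supp}\nu$ span $\mathbb R^d$.

Choose $v_1,\dots,v_k\in\operatorname{supp}\nu$ forming a basis modulo $\operatorname{ran}\Sigma$, where $k=0$ is allowed. Choose small disjoint closed balls $O_i$ centred at $v_i$ and avoiding 0. For any $x_i\in O_i$ we can then write
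$$y=y_0+\sum_ic_ix_i,\qquad y_0\in\operatorname{ran}\Sigma,\qquad|y_0|+\sum_i|c_i|\le C|y| .$$

Let $\sigma_i<\sigma_i'$ be the first two times at which $Z$ has a jump in $O_i$, and let $x_i$ be the jump at $\sigma_i$. Condition on everything in the Lévy–Itô decomposition except the Gaussian part and $\sigma_1,\dots,\sigma_k$. The $\sigma_i$ are then independent and uniform on $(0,\sigma_i')$. On $\{\max_i\sigma_i'\le s\}$,
$$\xi_s=\text{constant}+N_s+\sum_ie^{-\sigma_i}x_i ,$$
where $N_s$ is an independent Gaussian vector with covariance $\frac12(1-e^{-2s})\Sigma$.

Adding $y$ amounts to shifting $N_s$ by $y_0$ and each $e^{-\sigma_i}$ by $c_i$. The first shift costs at most $C|y|$ in total variation. The density of $e^{-\sigma_i}$ is unimodal with maximum $m_i=e^{\sigma_i'}/\sigma_i'$, so its shift costs at most $|c_i|m_i$. The difference in the lemma is therefore at most
$$P(\max_i\sigma_i'>s)+C|y|+\sum_iE\min(1,C|y|m_i).$$
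Each $\sigma_i'$ has a gamma law. So it has an exponential tail, and $Em_i^\gamma<\infty$ for small $\gamma\in(0,1)$. Since $\min(1,u)\le u^\gamma$, the lemma follows. ∎

Let
$$A_j(r)=\{|Y_t|\le rt\text{ for some }t\in[2^j,2^{j+1}]\}.$$
By scaling, $h(r)=P(A_j(r))$ does not depend on $j$.

**Lemma 6.2.** *For any bounded positive sequence $r_j$, as $2^j\to*$, $P(A_j(r_j)\text{ i.o.})$ is 0 or 1 according as $\sum h(r_j)$ converges or diverges.*

*Proof.* Only divergence needs proof. Write $A_j=A_j(r_j)$ and $P(A_j\mid\mathcal F_{2^j})=f(2^{-j}Y_{2^j})$. Fix $L\ge\sup r_j$ with $F(L)>0$.

Let $j\ge i+3$, and let $\tau$ be the first time realizing $A_i$. Suppose $\tau=t$ and $Y_\tau=tx$, so that $|x|\le L$. By the strong Markov property and scaling, the conditional probability of $A_j$ is
$$Ef(e^{-s}x+\xi_s),\qquad s=\log(2^j/t)\ge(j-i-1)\log2>1 .$$
On the other hand, $Y_t/t$ has law $\mu$. By Lemma 6.1,
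$$P(A_j)=\int Ef(e^{-s}y+\xi_s)\,\mu(dy)\ge F(L)\big(Ef(e^{-s}x+\xi_s)-C_Le^{-\gamma s}\big).$$
Hence
$$P(A_i\cap A_j)\le P(A_i)\Big(\frac{P(A_j)}{F(L)}+C_L'2^{-\gamma(j-i)}\Big).$$

The Kochen–Stone lemma [15] bounds $P(A_j\text{ i.o.})$ below by the upper limit of $(\sum P(A_j))^2/\sum\sum P(A_i\cap A_j)$ over initial segments. This gives $P(A_j\text{ i.o.})\ge F(L)$. Let $L\to\infty$. ∎

**Lemma 6.3.** *We have $0<V(2r)\le C_dV(r)$. For every $\varepsilon>0$,*
$$\frac{F(r)}{2V(4r)}\le h(r)\le\frac{3F((1+\varepsilon)r)}{V(\varepsilon r)} .$$

*Proof.* Positivity follows from stochastic continuity. By scaling, for $1\le u\le2$,
$$\int_u^{2u}P(|Y_t-Y_u|\le r)\,dt=uV(r/u)\le2V(r).\tag{6.1}$$
Apply the strong Markov property at the first entrance into a closed ball of diameter $r$. It shows that $Y_t-Y_1$ spends expected time at most $2V(r)$ in that ball during $[1,2]$. Covering gives the doubling inequality.

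Let $\tau$ be the first time realizing $A_0(r)$. The time in $[1,2]$ with $|Y_t|\le rt$ has expectation $F(r)$. At all such times $|Y_t-Y_\tau|\le4r$. So (6.1) gives $F(r)\le2V(4r)h(r)$.

The time in $[1,4]$ with $|Y_t|\le(1+\varepsilon)rt$ has expectation $3F((1+\varepsilon)r)$. On $A_0(r)$ it includes every $t\in[\tau,2\tau]$ with $|Y_t-Y_\tau|\le\varepsilon r\tau$. By (6.1), these times have conditional expected measure $\tau V(\varepsilon r)\ge V(\varepsilon r)$. ∎

**Proof of (1.2).** Let $r_j^-$ and $r_j^+$ be the minimum and maximum of $c\phi$ on $[2^j,2^{j+1}]$. The event that $|Y_t|\le ct\phi(t)$ somewhere in this interval lies between $A_j(r_j^-)$ and $A_j(r_j^+)$. By monotonicity, both series $\sum h(r_j^\pm)$ converge exactly when $\int^*h(c\phi(t))\,dt/t$ does. By Lemma 6.2, this integral decides whether $|Y_t|\le ct\phi(t)$ i.o. Lemma 6.3 now gives (1.2).

**The recurrence criterion.** Take $*=\infty$ and $\phi(t)=1/t$. Since $V$ is doubling, the integral in (1.2) converges, for any given $c$, exactly when
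$$\mathcal J=\int_0^1\frac{F(r)}{V(r)}\frac{dr}r<\infty .$$
If $\mathcal J<\infty$, then $|Y_t|\to\infty$ almost surely, which is transience. If $\mathcal J=\infty$, then $\liminf|Y_t|=0$ almost surely. The process is then not transient, and so it is recurrent by the dichotomy of [20].

For (1.3), put
$$\tilde F(r)=Ee^{-|Y_1|^2/4r^2},\qquad\tilde V(r)=\int_1^2Ee^{-|Y_t-Y_1|^2/4r^2}\,dt .$$
The law $\mu$ is infinitely divisible, so $\hat\mu$ has no zeros, and $Y_t-Y_1$ has characteristic function $\hat\mu(tz)/\hat\mu(z)$. The ratio in (1.3) is therefore $\tilde F(r)/\tilde V(r)$.

Let $b_0=1$ and $b_k=\exp(-4^{k-2})$ for $k\ge1$. Splitting into dyadic annuli gives
$$e^{-1/4}F(r)\le\tilde F(r)\le\sum_{k\ge0}b_kF(2^kr),$$
and the same inequalities hold for $V$ and $\tilde V$. Doubling gives $\tilde V\asymp V$. It also gives
$$\int_0^1\frac{F(2^kr)}{V(r)}\frac{dr}r\le C_d^k\Big(\mathcal J+\frac k{V(1)}\Big).$$
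Since $\sum_kb_kC_d^k(1+k)<\infty$, the integral in (1.3) converges if and only if $\mathcal J<\infty$. ∎

**Example: the recurrence threshold for pure-jump processes in the plane.** Let $d=2$ and $a>0$. Let $Z$ be symmetric with no Gaussian part and with Lévy density
$$|x|^{-4}\Big(\log\frac1{|x|}\Big)^{-1}\Big(\log\log\frac1{|x|}\Big)^{-1-a}\,1_{\{|x|<1/100\}} .$$
Its exponent satisfies $\psi(z)\asymp|z|^2(\log\log|z|)^{-a}$ at infinity.

The ratio $\hat\mu(tz)/\hat\mu(z)=\exp(-\int_1^t\psi(uz)\,du/u)$ has integral over $t\in[1,2]$ comparable to $1/(1+\psi(z))$. As $r\to0$, the numerator in (1.3) is therefore of order 1 and the denominator is of order $\log(1/r)(\log\log(1/r))^a$. The associated Sato process is recurrent exactly when $a\le1$.
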